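\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\cN{{\mathcal N}} \def\cM{{\mathcal M}} \def\cH{{\mathcal H}} \def\cD{{\mathcal D}}
\def\LP{{\mathcal{LP}}} \def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}} \def\st{{\mathfrak t}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dZ{{\mathbb Z}} \def\dN{{\mathbb N}}
\def\IM{{\rm Im\,}}
\renewcommand{\labelenumi}{\rm (\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Spectral gaps and the maximal defect]{Nevanlinna functions with prescribed spectral gaps and the maximal defect of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 30D15, 30E05; Secondary 41A55, 42A70, 42C15, 46E22}
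\keywords{Nevanlinna function, spectral gap, Laguerre--P\'olya class, defect, Paley--Wiener space, positive quadrature, tight frame}

\begin{document}

\begin{abstract}
The closed subsets of the real line which carry an isometric measure for a Paley--Wiener space are characterized. The largest possible exponential type is shown to be the infimum of the first positive zeros of the principal minors of one matrix, which is formed by evaluating the reproducing kernel at the endpoints of the gaps of the set. This yields an explicit formula for the maximal defect of an entire function whose real part is a given Laguerre--P\'olya function. A system of maximizing weights is obtained as the limit of an explicit iteration, and in closed form when the infimum is attained. Together these results answer a question of D.A.~Cardon.
\end{abstract}

\maketitle

\section{Introduction}
In 1950 N.G.~de~Bruijn showed that the operator $\cos(\lambda D)$, $D=d/dz$, narrows the horizontal strip containing the zeros of a real polynomial, see \cite{dBr}. P.~Br\"and\'en and M.~Chasse \cite{BC} extended his theorem to all operators $P(D)$ with
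\begin{equation}\label{rep}
 P(z)=h(z)e^{i\lambda z}+h^*(z)e^{-i\lambda z},\quad h\in\cH,\quad \lambda>0.
\end{equation}
Here $h^*(z)=\overline{h(\bar z)}$, and $\cH$ is the class of nonzero locally uniform limits of polynomials with zeros in the closed upper half-plane. The real functions in $\cH$ form the Laguerre--P\'olya class $\LP$. In \cite[Section~6]{BC} it was asked how a representation \eqref{rep} can be found for a given $P\in\LP$. This is a question about the \emph{defect}
\[
 d(\omega)=\sup\{\,\lambda\ge0:\ e^{-i\lambda z}\omega(z)\in\cH\,\},\quad \omega\in\cH,
\]
a notion which goes back to B.Ya.~Levin \cite{Le}. Call a real entire function $Q$ a \emph{partner} of $P$ if $P+iQ\in\cH$, and let $d_{\max}(P)$ be the supremum of $d(P+iQ)$ over all partners. D.A.~Cardon \cite[Theorem~1.3]{Ca} recently proved that this supremum is attained, that \eqref{rep} is possible precisely for $\lambda\le d_{\max}(P)$, and that
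\begin{equation}\label{Cbounds}
 \frac{\pi}{2L}\le d_{\max}(P)\le\frac{\pi}{L},
\end{equation}
where $L\le\infty$ is the supremum of the lengths of the open real intervals without zeros of $P$. He also described the maximizing partners by the weights of a positive quadrature formula at the zeros of $P$, and reduced the case of a periodic zero set to linear programming. For other zero sets his weights come from a compactness argument. In \cite[Question~10.1]{Ca} he asked whether, for a general zero set with bounded gaps, $d_{\max}(P)$ and a system of maximizing weights can be determined directly from the distinct zeros, by an explicit formula or a convergent procedure.

The present paper answers both parts of this question. If $x_k$, $k\in\dZ$, are the distinct zeros of $P$ in increasing order, then
\begin{equation}\label{main}
 d_{\max}(P)=\inf\left\{\tau>0:\
 \det\left[\frac{\sin\tau(x_i-x_{j+1})}{x_i-x_{j+1}}\right]_{i,j\in J}=0
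 \text{ for some finite } J\subset\dZ\right\};
\end{equation}
see Theorem~\ref{formula}. The minors of order one give the upper bound in \eqref{Cbounds}. Minors of any bounded order can miss the true value by a factor arbitrarily close to two (Example~\ref{slip}). A vanishing minor which realizes the infimum gives the maximizing partner in closed form (Theorem~\ref{closed}), and in every case a distinguished system of maximizing weights is the limit of an iteration (Theorem~\ref{iter}).

Formula \eqref{main} is a special case of a criterion for arbitrary closed sets, in which Lebesgue measure may be replaced by any measure defining equivalent norms on the Paley--Wiener spaces (Theorem~\ref{crit}). For Lebesgue measure the totality of isometric measures was parametrized by L.~de~Branges \cite{dB}, and the discrete ones were studied by J.-P.~Gabardo \cite{Ga} as weighted tight frames of exponentials. The criterion decides whether one of these measures lives on a prescribed set.

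The proof has two parts. First, a function which is nonnegative outside finitely many gaps is split into a polynomial with zeros in the gaps and a function which is nonnegative on the whole line. This reduces the problem to the nonnegativity of a family of quadratic forms, and follows the treatment of the power moment problem on a union of intervals, see \cite{KN,KM}; for an operator theoretic approach to several gaps, see \cite{DM}. Second, the null space of each form is identified with the null space of a finite matrix, and nonnegativity is decided by increasing the exponential type, in the manner of Jacobi's theory of conjugate points.

The paper is organized in the following way. Section~\ref{sec2} connects the defect with Nevanlinna functions and quadrature formulas. The quadratic forms are studied in Section~\ref{sec3}, and the general criterion is proved in Section~\ref{sec4}. It is applied to the maximal defect in Section~\ref{sec5}. The iteration for the weights is given in Section~\ref{sec6}.

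\section{Preliminary results}\label{sec2}
Throughout $z=x+iy$, and measures are nonnegative, locally finite Borel measures on $\dR$.

\subsection{Nevanlinna functions and the defect}
A \emph{Nevanlinna function} is a function $M$ holomorphic on $\dC\setminus\dR$ with $M^*=M$ and $\IM M(z)\ge0$ for $y>0$. These are the functions of the form
\begin{equation}\label{nev}
 M(z)=\alpha+\beta z+\frac1\pi\int_\dR\left(\frac1{t-z}-\frac t{1+t^2}\right)d\mu(t),
 \quad \int_\dR\frac{d\mu(t)}{1+t^2}<\infty,
\end{equation}
with $\alpha\in\dR$ and $\beta\ge0$. The measure $\mu$ is called the \emph{spectral measure} of $M$. For $d>0$ let $\cN(d)$ be the class of Nevanlinna functions satisfying
\begin{equation}\label{Nd}
 |M(z)-i|\le\frac2{e^{2dy}-1},\quad y>0.
\end{equation}
A function in $\cN(d)$ has $\beta=0$, and it is recovered from its spectral measure by
\begin{equation}\label{recover}
 M(z)=i+\lim_{s\to\infty}\frac1\pi\int_\dR\left(\frac1{t-z}-\frac1{t-is}\right)d\mu(t).
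\end{equation}
The following result is contained in \cite[Corollaries~3.1 and~3.4]{Ca}.

\begin{proposition}\label{cardon}
Let $P\in\LP$, let $Q$ be a real entire function, and let $d>0$. Then $Q$ is a partner of $P$ if and only if $Q/P$ is a Nevanlinna function. In this case $d(P+iQ)\ge d$ if and only if $Q/P\in\cN(d)$.
\end{proposition}

A uniqueness lemma will be used twice.

\begin{lemma}\label{liouville}
Let $H$ be entire and assume that, with some $C,\varepsilon>0$,
\[
 |H(z)|\le Ce^{C|z|}(1+|y|^{-1}),\quad y\ne0,\qquad
 |H(iy)|\le Ce^{-\varepsilon|y|},\quad |y|\ge1.
\]
Then $H=0$.
\end{lemma}
\begin{proof}
Since $\log(1+|y|^{-1})$ is locally integrable, the mean value inequality for $\log|H|$ on discs of radius one shows that $H$ is of exponential type. By the Paley--Wiener theorem the Fourier transform of $y\mapsto H(iy)$ has compact support. By the second estimate it is real analytic. Hence it vanishes.
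\end{proof}

\subsection{Paley--Wiener spaces and quadrature formulas}
Let $PW_\tau$, $\tau\ge0$, be the space of entire functions of exponential type at most $\tau$ which are square integrable on $\dR$; in particular $PW_0=\{0\}$. The Fourier transforms of the functions in $C_c^\infty(-\tau,\tau)$ form a dense subspace $PW_\tau^\circ$. With $d>0$ fixed, put
\begin{equation}\label{fejer}
 \varphi(x)=\frac{\sin^2 (dx)}{\pi d\,x^2},\quad\text{so that}\quad
 \int_\dR\varphi(t)e^{-ist}\,dt=\Big(1-\frac{|s|}{2d}\Big)_+ .
\end{equation}
The next lemma is known in substance, see \cite{dB} and \cite[Section~4]{Ca}. A proof is given for the form needed here.

\begin{lemma}\label{quad}
For a measure $\mu$ the following statements are equivalent:
\begin{enumerate}
\item $\int|F|^2\,d\mu=\int|F(t)|^2\,dt$ for all $F\in PW_d$;
\item $\mu$ is the spectral measure of a function in $\cN(d)$;
\item every $f\in PW_{2d}^\circ$ is $\mu$-integrable and $\int f\,d\mu=\int f(t)\,dt$;
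\item $\varphi*\mu=1$ almost everywhere.
\end{enumerate}
They imply that $\mu(\{x\})\le\pi/d$ for all $x\in\dR$.
\end{lemma}
\begin{proof}
(i) $\Rightarrow$ (ii) The choice $F(t)=\sin d(t-z)/(t-z)$ with $y>0$ gives
\[
 \frac y\pi\int_\dR\frac{\cosh 2dy-\cos2d(t-x)}{|t-z|^2}\,d\mu(t)=\sinh2dy .
\]
Hence the function $M$ in \eqref{nev} with $\beta=0$ is well defined and satisfies $\tanh (dy)\le\IM M(z)\le\coth (dy)$. By the gradient estimate for harmonic functions, $M'(z)=O(e^{-2dy})$ for $y\ge2$, uniformly in $x$. Thus $\alpha$ can be chosen so that $M(z)-i=O(e^{-2dy})$ there. With $\Theta=(M-i)/(M+i)$, the function $e^{-2idz}\Theta(z)$ is bounded in the upper half-plane, and its modulus is at most $e^{2dy}$. By the Phragm\'en--Lindel\"of principle $|\Theta(z)|\le e^{-2dy}$. Since $M-i=2i\Theta/(1-\Theta)$, \eqref{Nd} follows.

(ii) $\Rightarrow$ (iii) It can be assumed that $f=f^*$. For some $\tau<d$ and every $N$ one has $|f(z)|\le C_Ne^{2\tau|y|}(1+|z|)^{-N}$. The integral of $f(M-i)$ over the line $\IM z=y>0$ does not depend on $y$ and tends to zero as $y\to\infty$. Therefore the integrals of $fM$ over the lines $\IM z=\pm1$ are $\pm i\int f(t)\,dt$. By \eqref{nev}, Fubini's theorem, and Cauchy's formula, their difference is $2i\int f\,d\mu$.

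(iii) $\Rightarrow$ (i) For $F\in PW_d^\circ$ take $f=FF^*$. The general case follows by density, since convergence in $PW_d$ implies pointwise convergence.

(i) $\Rightarrow$ (iv) Every translate of $\varphi$ is the square of a real function in $PW_d$. Thus $\varphi*\mu=1$ everywhere, and $\varphi(0)=d/\pi$ gives the last assertion of the lemma.

(iv) $\Rightarrow$ (iii) By \eqref{fejer} the quotient $\widehat f/\widehat\varphi$, extended by zero, is a Lipschitz function with compact support. Hence $f=\varphi*h$ with $h\in L^1(\dR)$, and Fubini's theorem gives $\int f\,d\mu=\int h\,(\varphi*\mu)=\int h=\int f$.
\end{proof}

Let $x_k$ be the distinct zeros of $P\in\LP$. If the spectral measure of a Nevanlinna function $M$ is carried by these points, then $PM$ is a real entire function. Therefore Proposition~\ref{cardon} and Lemma~\ref{quad} give a bijective correspondence between the partners $Q$ with $d(P+iQ)\ge d$ and the systems of weights $c_k\ge0$ for which
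\begin{equation}\label{weights}
 \sum_kc_k|F(x_k)|^2=\int_\dR|F(t)|^2\,dt,\quad F\in PW_d .
\end{equation}
It is given by $Q=PM$ with $M$ as in \eqref{recover} and $\mu=\sum c_k\delta_{x_k}$. For $d=d_{\max}(P)>0$ the partner and the weights are called \emph{maximizing}. Note that \eqref{weights} says that the functions $\sqrt{c_k/2\pi}\,e^{ix_kt}$ form a Parseval frame of $L^2(-d,d)$.

\section{Quadratic forms associated with finitely many gaps}\label{sec3}
In this section and the next one, $\sigma$ is a fixed measure such that for every $\tau>0$ the norm of $L^2(\sigma)$ is equivalent on $PW_\tau$ to the usual norm. Lebesgue measure is the basic example; for the role of such measures in the spectral theory of canonical systems, see \cite{MP}. The inner product of $L^2(\sigma)$ is denoted by $(\cdot,\cdot)_\sigma$, and $K_\tau(z,w)$ is the reproducing kernel of $PW_\tau$ with respect to it.

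Let $(a_j,b_j)$, $j\in J$, be pairwise disjoint bounded open intervals, where $n=|J|$ is finite and positive. Two intervals may have a common endpoint. Define
\[
 A(z)=\prod_{j\in J}(z-a_j),\quad B(z)=\prod_{j\in J}(z-b_j),\quad p_J=AB .
\]
Each of $A$ and $B$ has simple zeros, and $p_J\ge0$ outside the intervals.

\begin{definition}\label{forms}
Let $\cD_J(\tau)$ be the space of entire functions $F$ with $z^nF(z)\in PW_\tau$. On it the Hermitian form $\st_J$ is defined by
\[
 \st_J[F,G]=\int_\dR p_JF\overline G\,d\sigma=(AF,BG)_\sigma,\quad \st_J[F]=\st_J[F,F].
\]
Furthermore, with the convention $\inf\emptyset=\infty$,
\[
 \Delta_J(\tau)=\det\big[K_\tau(a_i,b_j)\big]_{i,j\in J},\quad
 \delta_J=\inf\{\,\tau>0:\ \Delta_J(\tau)=0\,\}.
\]
\end{definition}

The \emph{null space} of $\st_J$ on $\cD_J(\tau)$ consists of all $F\in\cD_J(\tau)$ such that $\st_J[F,G]=0$ for every $G\in\cD_J(\tau)$.

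\begin{lemma}\label{null}
For $\tau>0$ the formula
\[
 A(z)F(z)=\sum_{j\in J}\gamma_jK_\tau(z,b_j)
\]
defines a linear bijection between the null space of $\st_J$ on $\cD_J(\tau)$ and the null space of the matrix $[K_\tau(a_i,b_j)]_{i,j\in J}$.
\end{lemma}
\begin{proof}
Multiplication by $B$ maps $\cD_J(\tau)$ onto the space of functions in $PW_\tau$ which vanish at all $b_j$. The orthogonal complement of this space has the basis $K_\tau(\cdot,b_j)$, $j\in J$. Hence $F$ is in the null space if and only if $AF$ is a linear combination of these kernels. Such a combination is of the form $AF$ with $F\in\cD_J(\tau)$ if and only if it vanishes at all $a_i$.
\end{proof}

\begin{proposition}\label{conj}
The number $\delta_J$ is positive and, if it is finite, $\Delta_J(\delta_J)=0$. For $\tau>0$ the form $\st_J$ is nonnegative on $\cD_J(\tau)$ if and only if $\tau\le\delta_J$.
\end{proposition}
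\begin{proof}
The spaces $\cD_J(\tau)$ increase with $\tau$. Let $\tau_0\in[0,\infty]$ be the supremum of all $\tau\ge0$ such that $\st_J\ge0$ on $\cD_J(\tau)$.

\emph{Step 1.} Assume that $\tau_0<\infty$. If $F\in\cD_J(\tau_0)$ and $0<r<1$, then $F_r(z)=F(rz)$ belongs to $\cD_J(r\tau_0)$. As $r\uparrow1$ one has $z^lF_r\to z^lF$ in $PW_{\tau_0}$, and hence in $L^2(\sigma)$, for $0\le l\le n$. Thus $\st_J\ge0$ on $\cD_J(\tau_0)$.

Choose $\tau_k\downarrow\tau_0$ and $F_k\in\cD_J(\tau_k)$ such that
\[
 \st_J[F_k]<0,\quad \int_\dR(1+t^2)^n|F_k(t)|^2\,d\sigma(t)=1 .
\]
The functions $(z+i)^nF_k$ are bounded in $PW_{\tau_1}$. Along a subsequence they converge weakly, and therefore locally uniformly, to a function whose Fourier transform is supported by $[-\tau_0,\tau_0]$. Hence $F_k\to F$ locally uniformly with $F\in\cD_J(\tau_0)$. Since $p_J$ is monic of degree $2n$, there are $C,R>0$ with
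\[
 p_J(t)+C\,\mathbf 1_{[-R,R]}(t)\ge\tfrac12(1+t^2)^n,\quad t\in\dR .
\]
It follows that $C\int_{[-R,R]}|F_k|^2\,d\sigma\ge\frac12$, so that $F\neq0$ and, in particular, $\tau_0>0$. Fatou's lemma outside $[-R,R]$ and uniform convergence on $[-R,R]$ give $\st_J[F]\le0$. Since the form is nonnegative on $\cD_J(\tau_0)$, the Cauchy--Schwarz inequality shows that $F$ is in its null space. Thus $\Delta_J(\tau_0)=0$ by Lemma~\ref{null}.

\emph{Step 2.} Now let $\tau_0\le\infty$ and suppose that $\Delta_J(\tau)=0$ for some $0<\tau<\tau_0$. Lemma~\ref{null} provides $F\in\cD_J(\tau)$, $F\ne0$, with $\st_J[F]=0$. Let $0<\varepsilon<\tau_0-\tau$. The functions $e^{isz}F(z)$, $|s|\le\varepsilon$, are linearly independent, belong to $\cD_J(\tau+\varepsilon)$, and have the same modulus as $F$ on $\dR$. The form is nonnegative on $\cD_J(\tau+\varepsilon)$ and vanishes on each of them, so they all lie in its null space. By Lemma~\ref{null} that space has dimension at most $n$, a contradiction.

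The two steps show that $\delta_J=\tau_0$, and all assertions follow.
\end{proof}

\section{Isometric measures having prescribed gaps}\label{sec4}
Let $\Lambda\subset\dR$ be closed and unbounded in both directions. The components $(a_j,b_j)$, $j\in I$, of $\dR\setminus\Lambda$ are called its \emph{gaps}. For $d>0$ let $\cM_d(\Lambda)$ be the set of all measures $\mu$ carried by $\Lambda$ such that
\begin{equation}\label{iso}
 \int_\Lambda|F|^2\,d\mu=\int_\dR|F|^2\,d\sigma,\quad F\in PW_d .
\end{equation}
As in Lemma~\ref{quad}, it is enough to verify \eqref{iso} for $F\in PW_d^\circ$. Taking for $F$ the real translates of $\sin (dz)/z$ shows that
\begin{equation}\label{tb}
 \sup_{s\in\dR}\mu([s,s+1])\le C(d,\sigma)
\end{equation}
for all such measures, and also for $\sigma$ itself.

The forms $\st_J$ enter through the following factorization, which is modelled on the one for polynomials in \cite{KN,KM}. Here $p_\emptyset=1$ and $\cD_\emptyset(d)=PW_d$.

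\begin{lemma}\label{factor}
Assume that $\Lambda$ has finitely many gaps. Let $f$ be a real entire function of exponential type at most $2d$ such that $f(t)=O(t^{-2})$ on $\dR$ and $f\ge0$ on $\Lambda$. Then $f$ is a finite sum of functions $p_JFF^*$ with $J\subset I$ and $F\in\cD_J(d)$.
\end{lemma}
\begin{proof}
Let $f\ne0$. The set $\{t\in\dR: f(t)<0\}$ has finitely many components $(\alpha_l,\beta_l)$, and each of them lies in one gap. Put $r(z)=\prod_l(z-\alpha_l)(z-\beta_l)$. At a common endpoint of two components $f$ has a zero of even order. Hence $f/r$ is entire. It is of exponential type at most $2d$, and it is bounded and nonnegative on $\dR$. By the Fej\'er--Riesz theorem for entire functions \cite[Theorem~7.5.1]{Bo}, every function with these properties can be written as $F_0F_0^*$ with $F_0$ entire of exponential type at most $d$.

If $(\alpha_l,\beta_l)\subset(a_j,b_j)$, then $z-\alpha_l$ and $z-\beta_l$ are convex combinations of $z-a_j$ and $z-b_j$. Multiplying out shows that $r$ is a convex combination of polynomials
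\[
 \prod_{j\in I}(z-a_j)^{s_j}(z-b_j)^{t_j},\quad s_j+t_j \text{ even},
\]
of the same degree as $r$. Such a polynomial is $p_Ju^2$, where $J=\{j: s_j\text{ odd}\}$ and $u$ is a real polynomial. With $F=uF_0$ one has $|t^{|J|}F(t)|^2=O(|f(t)|)$ as $|t|\to\infty$, so that $F\in\cD_J(d)$.
\end{proof}

\begin{theorem}\label{crit}
Let $\Lambda\subset\dR$ be closed and unbounded in both directions, and let $d>0$. Then the following statements are equivalent:
\begin{enumerate}
\item $\cM_d(\Lambda)\neq\emptyset$;
\item $\st_J\ge0$ on $\cD_J(d)$ for every finite nonempty $J\subset I$;
\item $\det[K_\tau(a_i,b_j)]_{i,j\in J}\ne0$ for every finite nonempty $J\subset I$ and all $0<\tau<d$.
\end{enumerate}
In particular, $\cM_d(\Lambda)\ne\emptyset$ if and only if $d\le d(\Lambda):=\inf_J\delta_J$.
\end{theorem}
\begin{proof}
(ii) $\Leftrightarrow$ (iii) This follows from Proposition~\ref{conj}.

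(i) $\Rightarrow$ (ii) Let $\mu\in\cM_d(\Lambda)$ and $F\in\cD_J(d)$. Since $AF,BF\in PW_d$, polarization of \eqref{iso} gives
\begin{equation}\label{pol}
 \st_J[F]=(AF,BF)_\sigma=\int_\Lambda p_J|F|^2\,d\mu\ge0 .
\end{equation}

(ii) $\Rightarrow$ (i) First let $I$ be finite. Denote by $V$ the real linear space of all real entire functions $f$ of exponential type at most $2d$ with $f(t)=O(t^{-2})$ on $\dR$. These are $\sigma$-integrable by \eqref{tb}. The space $V$ contains
\[
 g(z)=\frac{\cosh2d-\cos2dz}{1+z^2},
\]
and $(1+t^2)g(t)$ lies between two positive constants on $\dR$. The restrictions of $f/g$, $f\in V$, to $\Lambda$ determine $f$, and they form a subspace of the real space $C_b(\Lambda)$ which contains the constants. By Lemma~\ref{factor} and (ii) the functional $f/g\mapsto\int f\,d\sigma$ is nonnegative on this subspace. Its norm is therefore its value at $1$, and a Hahn--Banach extension to $C_b(\Lambda)$ is again nonnegative. On $C_0(\Lambda)$ the extension is given by a finite measure $\nu$. Put $d\mu=d\nu/g$. For $F\in PW_d^\circ$ one has $FF^*\in V$ and $FF^*/g\in C_0(\Lambda)$, which gives \eqref{iso}.

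If $I$ is infinite, enumerate the gaps and let $\Lambda_m$ be the complement of the first $m$ of them. By the first part there are $\mu_m\in\cM_d(\Lambda_m)$. By \eqref{tb} a subsequence converges vaguely to a measure $\mu$, which vanishes on every gap. Functions in $PW_d^\circ$ decrease rapidly on $\dR$, so for them \eqref{tb} permits the passage to the limit in \eqref{iso}. Hence $\mu\in\cM_d(\Lambda)$.
\end{proof}

\section{Determination of the maximal defect}\label{sec5}
From now on $\sigma$ is Lebesgue measure, so that
\[
 K_\tau(a,b)=\frac{\sin\tau(a-b)}{\pi(a-b)}=\frac1{2\pi}\int_{-\tau}^\tau e^{i(a-b)t}\,dt,\quad a,b\in\dR,
\]
with the value $\tau/\pi$ for $a=b$. By Lemma~\ref{quad}, $\cM_d(\Lambda)$ consists of those spectral measures of functions in $\cN(d)$ which are carried by $\Lambda$. Furthermore, $P\in\LP$ is assumed to satisfy $L<\infty$; otherwise $d_{\max}(P)=0$ by \eqref{Cbounds}. Its distinct zeros are $x_k$, $k\in\dZ$, with $x_k<x_{k+1}$.

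\subsection{A formula in terms of the zeros}
The first part of Cardon's question is answered by the next theorem.

\begin{theorem}\label{formula}
For $d>0$ the following statements are equivalent:
\begin{enumerate}
\item $d\le d_{\max}(P)$;
\item there are weights $c_k\ge0$ satisfying \eqref{weights};
\item for every $0<\tau<d$ all finite principal minors of the matrix
\[
 \left[\frac{\sin\tau(x_i-x_{j+1})}{x_i-x_{j+1}}\right]_{i,j\in\dZ}
\]
are positive.
\end{enumerate}
In particular, $d_{\max}(P)$ is given by \eqref{main}.
\end{theorem}
\begin{proof}
Let $\Lambda=\{x_k: k\in\dZ\}$, so that $a_j=x_j$ and $b_j=x_{j+1}$. By Theorem~\ref{crit}, (ii) holds if and only if $d\le d(\Lambda)$. By the correspondence at the end of Section~\ref{sec2}, (ii) holds if and only if $P$ has a partner $Q$ with $d(P+iQ)\ge d$. Hence $d_{\max}(P)=d(\Lambda)$. This proves \eqref{main} and shows that (i) and (ii) are equivalent to the nonvanishing of the minors in (iii).

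By continuity it remains to see that $\Delta_J(\tau)>0$ for small $\tau>0$. Andr\'eief's identity gives
\[
 \Delta_J(\tau)=\frac1{(2\pi)^nn!}\int_{[-\tau,\tau]^n}\det[e^{ia_jt_l}]\,\overline{\det[e^{ib_jt_l}]}\,dt_1\cdots dt_n .
\]
With $W$ denoting the Vandermonde determinant, $\det[e^{ia_jt_l}]=\kappa_nW(a)W(t)(1+O(\tau))$ on $[-\tau,\tau]^n$, where $\kappa_n\ne0$ depends only on $n$. Since the $a_j$ and the $b_j$ are ordered in the same way, $W(a)W(b)>0$, and the claim follows.
\end{proof}

\begin{example}
A single gap of length $\ell$ has $\delta_J=\pi/\ell$. For two gaps of length $\ell$, whose left endpoints are at distance $D>\ell$,
\[
 \pi^2\Delta_J(\tau)=\frac{D^2\sin^2\tau\ell-\ell^2\sin^2\tau D}{\ell^2(D^2-\ell^2)}.
\]
This is negative at $\tau=\pi/\ell$ unless $D/\ell$ is an integer. Thus two such gaps with $D/\ell\notin\dZ$ force $d_{\max}(P)<\pi/\ell$, however far apart they are.
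\end{example}

The order of the minors in \eqref{main} cannot be bounded, even if only an approximate value is wanted.

\begin{example}\label{slip}
For $0<\eta<1$ let $P_\eta(z)=1/(\Gamma(z)\Gamma(1-\eta-z))\in\LP$. Its zeros are $x_k=k$ for $k\le0$ and $x_k=k-\eta$ for $k\ge1$. Then $d_{\max}(P_\eta)=\pi/2$; for the sharpness of the lower bound in \eqref{Cbounds}, cf.\ \cite[Example~5.5]{Ca}. Indeed, $d_{\max}(P_\eta)\ge\pi/2$ by \eqref{Cbounds}. Suppose that \eqref{weights} holds with $d>\pi/2$, and let $0<\varepsilon<\min\{\pi,2d-\pi\}$. Lemma~\ref{quad}~(iii), applied to $g(z)\sin\pi z$, gives
\[
 \sum_{k\ge1}(-1)^kc_k\,g(k-\eta)=0,\quad g\in PW_\varepsilon^\circ .
\]
The $c_k$ are bounded, so this says that the distributional boundary values of the function $\sum_{k\ge1}(-1)^kc_k\zeta^k$, $|\zeta|<1$, vanish on an arc. Hence $c_k=0$ for all $k\ge1$. This is impossible, since by Theorem~\ref{crit} a measure satisfying Lemma~\ref{quad}~(i) cannot vanish on an interval longer than $\pi/d$.

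On the other hand, for every $n\in\dN$ and $\pi/2<d<\pi$ one has, for all sufficiently small $\eta$,
\begin{equation}\label{bounded}
 \delta_J\ge d\quad\text{whenever}\quad |J|\le n .
\end{equation}
To see this, let $\Delta_J^0$ denote the minors for $\Lambda=\dZ$. They are positive on $(0,\pi)$ by Theorem~\ref{formula} and the sampling theorem. They are also bounded away from zero for $|J|\le n$ and $\tau\in[\pi/2,d]$. Indeed, every sequence of such pairs $(J,\tau)$ has a subsequence along which $\tau$ converges, $|J|$ is constant, and each difference of consecutive elements of $J$ is constant or tends to infinity. The matrices then converge to a block diagonal matrix whose determinant is a product of minors $\Delta^0_{J'}(\tau)$. Now the minors for $P_\eta$ differ from $\Delta_J^0$ by $O(\eta)$, uniformly for $|J|\le n$ and $\tau\le d$, and they have no zeros in $(0,\pi/2)$. This proves \eqref{bounded}.
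\end{example}

\subsection{The case of an attained infimum}
A null vector of a critical minor determines the corresponding Nevanlinna function.

\begin{theorem}\label{closed}
Let $\Lambda$ be as in Theorem~\ref{crit}, and assume that $d:=d(\Lambda)=\delta_J<\infty$ for some finite $J\subset I$. Let $\gamma\ne0$ be a real null vector of $[K_d(a_i,b_j)]_{i,j\in J}$, and put
\[
 \Phi(z)=\sum_{j\in J}\gamma_j\frac{\sin d(z-b_j)}{z-b_j},\quad
 \Psi(z)=\sum_{j\in J}\gamma_j\frac{\cos d(z-b_j)}{z-b_j}.
\]
Then $-\Psi/\Phi\in\cN(d)$, and its spectral measure is the only element of $\cM_d(\Lambda)$.

In particular, if the infimum in \eqref{main} is attained, then $Q=-P\Psi/\Phi$ is the only maximizing partner of $P$, and the maximizing weights are $c_k=\pi\,{\rm Res}_{x_k}(\Psi/\Phi)$.
\end{theorem}
\begin{proof}
The vector $\gamma$ exists by Proposition~\ref{conj}, and $\cM_d(\Lambda)\ne\emptyset$ by Theorem~\ref{crit}. Let $\mu\in\cM_d(\Lambda)$ be the spectral measure of $M\in\cN(d)$. By Lemma~\ref{null}, $\Phi=AF$ with $F\ne0$ and $\st_J[F]=0$. Then \eqref{pol} shows that $\mu$ is carried by the real zeros of $p_JF=B\Phi$. Hence $M$ is meromorphic, its poles are simple and lie among these zeros, and
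\[
 H=B\Phi M+B\Psi=B\Phi\,(M-i)+B\,(\Psi+i\Phi)
\]
is a real entire function. The last term is $e^{idz}$ times a polynomial, and $|B(z)\Phi(z)|\le C(1+|z|)^ne^{d|y|}$. In view of \eqref{Nd} and $H^*=H$, Lemma~\ref{liouville} gives $H=0$. Thus $M=-\Psi/\Phi$.
\end{proof}

The theorem applies to every set with finitely many gaps, provided there is at least one. Let $\Lambda_N$ be the complement of the gaps $(x_j,x_{j+1})$, $|j|\le N$. Let $d_N=d(\Lambda_N)$, and let $M_N$ be the function $-\Psi/\Phi$ for $\Lambda_N$. Both are computed from $x_{-N},\dots,x_{N+1}$ alone.

\begin{corollary}\label{sections}
The numbers $d_N$ decrease to $d_{\max}(P)$. The functions $M_N$ form a normal family on $\dC\setminus\dR$, and $PM$ is a maximizing partner of $P$ for each of their limit functions $M$. If $P$ is of exponential type less than $2d_{\max}(P)$, then the maximizing partner $Q$ is unique and $M_N\to Q/P$.
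\end{corollary}
\begin{proof}
The first statement is \eqref{main}. With $d=d_{\max}(P)$ one has $M_N\in\cN(d_N)\subset\cN(d)$, and $\cN(d)$ is compact under locally uniform convergence by \eqref{Nd}. This convergence implies vague convergence of the spectral measures. Hence the spectral measure of a limit function is carried by $\bigcap_N\Lambda_N=\{x_k: k\in\dZ\}$, which gives the second statement. Finally, if $Q_1$ and $Q_2$ are maximizing partners, then $|Q_1-Q_2|\le4|P|/(e^{2d|y|}-1)$. Under the assumption on the type, Lemma~\ref{liouville} gives $Q_1=Q_2$.
\end{proof}

\section{Construction of maximizing weights}\label{sec6}
When there are several maximizing partners, Corollary~\ref{sections} does not single out one of them. A procedure which converges for every $P$ is obtained by applying the dual gradient method (cf.\ \cite{AHU}) to condition (iv) of Lemma~\ref{quad}.

Let $d=d_{\max}(P)$ be the number given by \eqref{main}, let $\varphi$ be as in \eqref{fejer}, and put $\varphi_k(t)=\varphi(t-x_k)$. Define
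\[
 \beta_k=\int_\dR\frac{\varphi_k(t)\,dt}{(1+t^2)^2},\quad
 G_{kl}=\int_\dR\frac{\varphi_k(t)\varphi_l(t)\,dt}{(1+t^2)^2},\quad
 \frac1\theta=\sum_k(1+x_k^2)G_{kk}.
\]
The last sum is finite, because $G_{kk}\le C(1+x_k^2)^{-2}$ and the zeros of a function in $\LP$ satisfy $\sum_k(1+x_k^2)^{-1}<\infty$. Let $\sH$ be the real Hilbert space of sequences with the norm $\|c\|^2=\sum_kc_k^2/(1+x_k^2)$, and write $v_+$ for the componentwise positive part of $v\in\sH$.

\begin{theorem}\label{iter}
There is a unique system of maximizing weights $\widehat c$ of least norm in $\sH$. If $v^{(0)}=0$ and
\begin{equation}\label{iteration}
 v_k^{(m+1)}=v_k^{(m)}+\theta\,(1+x_k^2)\Big(\beta_k-\sum_lG_{kl}\,(v_l^{(m)})_+\Big),\quad k\in\dZ,
\end{equation}
then $v_+^{(m)}\to\widehat c$ in $\sH$, and in particular componentwise. The corresponding maximizing partner is
\[
 Q(z)=P(z)\Big(i+\lim_{s\to\infty}\frac1\pi\sum_k\widehat c_k\Big(\frac1{x_k-z}-\frac1{x_k-is}\Big)\Big).
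\]
\end{theorem}
\begin{proof}
Let $\sK$ be the real space $L^2(dt/(1+t^2)^2)$, and define $T:\sH\to\sK$ by $Tc=\sum_kc_k\varphi_k$. The square of the Hilbert--Schmidt norm of $T$ is $1/\theta$, and $(T^*w)_k=(1+x_k^2)(w,\varphi_k)$. Maximizing weights are bounded by $\pi/d$ and hence belong to $\sH$. By Lemma~\ref{quad} they are precisely the solutions $c\in\sH$ of
\begin{equation}\label{system}
 Tc=1,\quad c\ge0 .
\end{equation}
The set of solutions is closed and convex, and it is nonempty by Theorem~\ref{formula}. This gives the existence and uniqueness of $\widehat c$. The formula for $Q$ follows from \eqref{recover}.

To prove the convergence, consider the convex functional
\[
 E(w)=\tfrac12\|(T^*w)_+\|^2-(w,1)+\tfrac12\|\widehat c\|^2,\quad w\in\sK .
\]
Since $(w,1)=(T^*w,\widehat c)\le((T^*w)_+,\widehat c)$,
\begin{equation}\label{lower}
 E(w)\ge\tfrac12\|(T^*w)_+-\widehat c\|^2 .
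\end{equation}

\emph{Step 1.} It is shown that $\inf E=0$. For $\varepsilon>0$ let $c_\varepsilon$ minimize $\|c\|^2+\varepsilon^{-1}\|Tc-1\|^2$ over the cone $c\ge0$, and put $w_\varepsilon=(1-Tc_\varepsilon)/\varepsilon$. The variational inequality for $c_\varepsilon$ says that it is the projection of $T^*w_\varepsilon$ onto the cone, i.e., $c_\varepsilon=(T^*w_\varepsilon)_+$. Hence $(w_\varepsilon,1)=\|c_\varepsilon\|^2+\varepsilon\|w_\varepsilon\|^2$ and
\[
 E(w_\varepsilon)\le\tfrac12\big(\|\widehat c\|^2-\|c_\varepsilon\|^2\big).
\]
Comparison with $\widehat c$ gives $\|c_\varepsilon\|\le\|\widehat c\|$ and $\|Tc_\varepsilon-1\|^2\le\varepsilon\|\widehat c\|^2$. Therefore every weak limit point of $c_\varepsilon$ as $\varepsilon\downarrow0$ solves \eqref{system}, and $\liminf\|c_\varepsilon\|\ge\|\widehat c\|$. Together with \eqref{lower} this gives $\inf E=0$.

\emph{Step 2.} The gradient $\nabla E(w)=T(T^*w)_+-1$ is Lipschitz with constant $1/\theta$. Define $w_0=0$ and $w_{m+1}=w_m-\theta\nabla E(w_m)$. Then $v^{(m)}=T^*w_m$ is the sequence in \eqref{iteration}. The usual estimate for gradient descent (cf.\ \cite{BT}) uses first the Lipschitz bound and then convexity: for every $w\in\sK$,
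\[
 E(w_{m+1})\le E(w_m)-\frac\theta2\|\nabla E(w_m)\|^2
 \le E(w)+\frac{\|w_m-w\|^2-\|w_{m+1}-w\|^2}{2\theta}.
\]
Thus $E(w_m)$ is nonincreasing, and summation gives $E(w_m)\le E(w)+\|w\|^2/(2\theta m)$. By Step~1, $E(w_m)\to0$, and \eqref{lower} shows that $v_+^{(m)}\to\widehat c$.
\end{proof}

All data in \eqref{main} and \eqref{iteration} depend only on the points $x_k$. Theorems~\ref{formula} and~\ref{iter} therefore give the formula and the convergent procedure asked for in \cite[Question~10.1]{Ca}. No rate of convergence is asserted in Corollary~\ref{sections} or Theorem~\ref{iter}; Example~\ref{slip} shows that for the numbers $d_N$ there is none which depends only on $L$.

\end{document}
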